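# Left properness of operad algebras is governed by the first derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muro proved homotopy invariance of enveloping operads, and relative left properness of algebras, for nonsymmetric operads that are cofibrant or cofibrant under an associative operad. We replace this hypothesis by a necessary and sufficient one: the derivative $\partial O$ is a cofibrant right module. Over a fixed base, we show that homotopy invariance of the enveloping algebra already implies that of the whole enveloping operad. We then determine which positively graded linear operads have left proper dg algebras, and prove a graded converse to a theorem of Batanin and Berger.

## 1. Introduction

### Conventions

Throughout, $\mathcal V$ is a cofibrantly generated closed symmetric monoidal model category with cofibrant unit $\mathbb I$. Nonsymmetric operads are called *planar*. The free algebra functor is $F$, and $O_A$ is the enveloping operad of an $O$-algebra $A$.

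A *cofibration* of algebras is a retract, under its source, of a transfinite composite of pushouts of maps $F(f)$ with $f$ a cofibration. These are the usual cofibrations of the transferred model structure.

A map is *good* if it is a weak equivalence between cofibrant objects. A map of algebras is *good* if its underlying map is good in every colour. We study two properties.

* **(L1)** A cofibration of algebras whose source has cofibrant underlying object is an underlying cofibration.
* **(L2)** The pushout of a good map of algebras along a cofibration is a weak equivalence.

If all objects of the base are cofibrant, (L2) is left properness.

### Previous results

Muro considers one-coloured planar operads in $\mathcal V$ and their algebras in a *model $\mathcal V$-algebra* $\mathcal C$. This is a possibly nonsymmetric monoidal model category with a central, strong monoidal, left Quillen functor $\mathcal V\to\mathcal C$ [M1, §2]. He calls $O$ *excellent* if its enveloping functor-operads are cofibrant and homotopy invariant on algebras with cofibrant underlying object (see §3). He proves that:

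* excellence implies (L1) and (L2) [M2, 3.10, 3.11];
* $O$ is excellent in every $\mathcal C$ if it is cofibrant, or receives a cofibration from $\mathsf{Ass}$ or $\mathsf{uAss}$ [M2, 3.9, 3.15].

For cofibrant symmetric operads, results of this kind are due to Spitzweck [Sp] and Fresse [Fr, §17.4]. The most general version is Carmona's [Ca], for coloured operads in a general $\mathcal V$. He also gives further sufficient conditions under stronger hypotheses on $\mathcal V$. Batanin and Berger prove (L2) for tame polynomial monads, in compactly generated bases satisfying the monoid axiom [BB, 8.1]. A proposed extension to quasi-tame monads is discussed in §7.

These are all sufficient conditions. The necessary and sufficient criteria that I know of, due to Rezk [Re] and Batanin–Berger [BB, 2.11], reformulate left properness as homotopy invariance of free extensions of all algebras.

### New results

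The *derivative* $\partial O$ consists of operations with one marked input, and $O$ acts on it by composition at the unmarked inputs. For one colour, $\partial O(i,j)=O(i+1+j)$ in the planar case, and $\partial O(m)=O(m+1)$ in the symmetric case. Cofibrancy refers to the projective model structure (§2).

In Theorem A, $\mathcal V$ and $\mathcal C$ satisfy Muro's standing assumptions: the corrected monoid axiom [M2, Definition 9.1], and generating (trivial) cofibrations with presentable sources.

**Theorem A.** *Let $O$ be a one-coloured planar operad with every $O(n)$ cofibrant. The following are equivalent.*

1. *$\partial O$ is cofibrant.*
2. *$O$ is excellent in every model $\mathcal V$-algebra.*
3. *(L1) and (L2) hold in every model $\mathcal V$-algebra.*
4. *(L1) holds in every model $\mathcal V$-algebra.*

Thus condition 1 is the optimal hypothesis for Muro's theorem. It is strictly weaker than his (Proposition 6.2).

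Now fix the base $\mathcal V$. Call a coloured operad *$n$-excellent* if every functor $A\mapsto O_A(c_1,\dots,c_n;d)$ preserves good maps, and *excellent* if this holds for all $n$. For one-coloured planar operads this is Muro's notion with $\mathcal C=\mathcal V$. Note that $1$-excellence concerns only the enveloping algebra. We use two hypotheses.

* **(H)** The terminal object of $\mathcal V$ is cofibrant, and if a coproduct of maps is good, so is each summand.
* **(Σ)** Either $O$ is planar, or $\mathcal V=\mathrm{Ch}(k)$ for a commutative $\mathbb Q$-algebra $k$.

Here $\mathrm{Ch}(k)$ denotes unbounded complexes with the projective model structure. Hypothesis (H) holds in every pointed $\mathcal V$, where summands are retracts. It also holds in simplicial sets and in topological spaces.

**Theorem B.** *Assume (H). A coloured operad in $\mathcal V$, planar or symmetric, is excellent if and only if it is $1$-excellent. Under (Σ), this is also equivalent to (L1) and (L2) together, and to (L2) alone if all objects of $\mathcal V$ are cofibrant.*

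An operad is *positively graded* if it has an $\mathbb N$-valued weight grading, compatible with composition and permutations, whose weight-zero part is the initial operad. Examples are quadratic operads, and operads with $O(0)=0$ and $O(1)=k$.

**Theorem C.** *Let $k$ be a commutative ring. Let $O$ be a positively graded coloured operad in $\mathrm{Ch}(k)$ with zero differential and degreewise projective entries, satisfying (Σ). The following are equivalent.*

1. *(L1) and (L2) hold.*
2. *$O$ is excellent.*
3. *$\partial O$ is free as a right module, on $k$-projective generators.*

*In particular, over a field, dg $O$-algebras are left proper if and only if $\partial O$ is free.*

In characteristic zero, Khoroshkin identified freeness of $\partial O$ with the PBW property of enveloping algebras [Kh, Theorem 2.4], and remarked that homotopy invariance should not be expected without it. Theorem C shows that left properness is exactly this PBW property. For example, dg pre-Lie algebras are left proper, while dg Poisson and Gerstenhaber algebras are not.

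**Theorem D.** *A positively graded, $\Sigma$-free coloured operad in sets has a left proper category of algebras in $\mathrm{Ch}(\mathbb Q)$ if and only if its polynomial monad is tame.*

The use of right modules to study enveloping operads is due to Fresse [Fr]. Testing freeness on trivial algebras follows Dotsenko and Tamaroff [DT].

## 2. Derivatives

Let $O$ be a planar or symmetric operad with colour set $S$. Define a $\mathcal V$-category $P_n$ as follows. Its objects are words in $S$ with $n$ marked positions, numbered $1,\dots,n$. In the planar case the numbering goes from left to right. Put

$$P_n(w,v)=\coprod_{\varphi}\ \bigotimes_{j\text{ unmarked in }v}O\big(w|_{\varphi^{-1}(j)};v_j\big).\tag{1}$$

Here $\varphi$ runs over maps from the positions of $w$ to those of $v$, monotone in the planar case. The preimage of the $i$-th mark must consist of the $i$-th mark alone, and these two letters must have the same colour. Composition is operadic composition.

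For each colour $d$, composition at unmarked inputs makes
$$\partial^nO_d(w)=O(w;d)$$
a presheaf on $P_n$. We write $\partial O$ for the family $(\partial^1O_d)_d$.

For a presheaf $M$ and a covariant diagram $D$ on a $\mathcal V$-category $P$, write $M\otimes_PD=\int^wM(w)\otimes D(w)$.

The category $P_n$ is the disjoint union of categories $P_{\mathbf c}$, indexed by the sequence $\mathbf c$ of marked colours. An algebra $A$ gives a diagram $A^\otimes(w)=\bigotimes_{j\text{ unmarked}}A(w_j)$. The usual coequalizer defining the enveloping operad is

$$O_A(\mathbf c;d)=\partial^nO_d\otimes_{P_{\mathbf c}}A^\otimes.\tag{2}$$

If $P$ has cofibrant hom-objects, then presheaves and diagrams on $P$ have projective model structures, whose cofibrations are objectwise cofibrations. This applies to $P_n$ when $O$ has cofibrant entries. The following lemma is standard.

**Lemma 2.1.** *Let $P$ have cofibrant hom-objects and let $M$ be a cofibrant presheaf. Let $\mathcal C$ be $\mathcal V$ or a model $\mathcal V$-algebra. Then $M\otimes_P-:[P,\mathcal C]\to\mathcal C$ sends objectwise (trivial) cofibrations to (trivial) cofibrations, and objectwise good maps to good maps.*

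*Proof.* Let $D\to D'$ be an objectwise cofibration and $E\to E'$ a fibration in $\mathcal C$, one of them trivial. The map of presheaves
$$\underline{\mathcal C}(D',E)\to\underline{\mathcal C}(D,E)\times_{\underline{\mathcal C}(D,E')}\underline{\mathcal C}(D',E')$$
is an objectwise trivial fibration. Since $M$ lifts against it, the first claim follows by adjunction.

If $D\to D'$ is objectwise good, factor $D\amalg D'\to D'$ as a projective cofibration into some $D''$, followed by a weak equivalence. Both $D\to D''$ and $D'\to D''$ are objectwise trivial cofibrations. Apply the first claim and two-out-of-three. ∎

**Lemma 2.2.** *Suppose $O$ has cofibrant entries. If $\partial O$ is cofibrant, so is every $\partial^nO_d$. For operads in sets, the same implication holds with "a coproduct of representables" in place of "cofibrant".*

*Proof.* Let $\iota:P_{n+1}\to P_n$ forget the last mark. Then $\iota^*\partial^nO_d=\partial^{n+1}O_d$, and $\partial^0O_d=P_0(-,d)$ is representable.

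For $v\in P_n$, let $J(v)$ be the set of unmarked positions. In the planar case, take only those to the right of all marks. For $j\in J(v)$, let $s_j:P_1\to P_{n+1}$ substitute a word for the $j$-th letter of $v$, its mark becoming the last mark. We claim the Leibniz rule

$$\iota^*P_n(-,v)\cong\coprod_{j\in J(v)}(s_j)_!\,\partial O_{v_j}.\tag{3}$$

Placing an operation at $j$ and identities elsewhere defines, by adjunction, a map from right to left.

Evaluate this map at $w\in P_{n+1}$. Each $\varphi$ occurring in $P_n(\iota w,v)$ sends the last mark to some $j\in J(v)$. Fix $j$. For each such $\varphi$, put $w_\varphi=w|_{\varphi^{-1}(j)}\in P_1$, and let $E_\varphi$ be the tensor product of the factors in (1) other than the $j$-th. The $j$-part of the left side of (3) is
$$\coprod_\varphi\partial O_{v_j}(w_\varphi)\otimes E_\varphi.$$
On the other hand, (1) gives, naturally in $u\in P_1$,
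$$P_{n+1}(w,s_ju)\cong\coprod_\varphi P_1(w_\varphi,u)\otimes E_\varphi.$$
Tensoring over $P_1$ with $\partial O_{v_j}$ and applying the Yoneda lemma proves (3).

The functors $(s_j)_!$ are left Quillen, so the right side of (3) is cofibrant. Hence $\iota^*$ sends each generating cofibration $f\otimes P_n(-,v)$ to a cofibration. Since it preserves colimits, it preserves cofibrant presheaves. Induct on $n$.

In sets, use instead that $(s_j)_!$ preserves coproducts and representables. ∎

## 3. Proof of Theorem A

Let $A$ be an algebra in $\mathcal C$, and let $X_1,\dots,X_n$ be objects of $\mathcal C$. For $w\in P_n$, let $D_{A,X}(w)$ be the ordered tensor product with $X_i$ at the $i$-th mark and $A$ elsewhere. Centrality of $\mathcal V\to\mathcal C$ makes this a diagram on $P_n$. Muro's defining coequalizer [M2, (2-1)] is the coend

$$O_A(n)(X_1,\dots,X_n)=\partial^nO\otimes_{P_n}D_{A,X}.\tag{4}$$

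Excellence in $\mathcal C$ means the following [M2, 3.3, 3.8].

* **(E1)** Let $A$ have cofibrant underlying object, and let $g_1,\dots,g_n$ be cofibrations between cofibrant objects. Then the latching map of the cube $O_A(n)(g_1,\dots,g_n)$ at each vertex $x\in\{0,1\}^n$ is a cofibration. It is trivial if $x_i=1$ for some trivial $g_i$.
* **(E2)** A good map of algebras induces a weak equivalence on (4) when the $X_i$ are cofibrant.

**1 ⇒ 2.** By Lemma 2.2, $\partial^nO$ is cofibrant. The functor $\partial^nO\otimes_{P_n}-$ preserves colimits, so it commutes with the formation of latching maps.

At a word $w$, the latching map of $D_{A,g}$ at $x$ is an iterated pushout product. Its factors are the $g_i$ with $x_i=1$, and maps from $\varnothing$ to cofibrant objects. It is therefore a cofibration, and it is trivial if one of these $g_i$ is. Lemma 2.1 gives (E1).

Tensor products of good maps are good, so Lemma 2.1 also gives (E2).

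**2 ⇒ 3** is [M2, 3.10 and 3.11], and **3 ⇒ 4** is clear.

**4 ⇒ 1.** We test (L1) on a universal algebra. Concatenation makes $P=\coprod_{n\ge0}P_n$ a monoidal $\mathcal V$-category. Let $\mathcal C$ be its presheaf category, with the projective model structure and Day convolution. Write $y$ for the Yoneda embedding, which is strong monoidal.

We first check that $\mathcal C$ is a model $\mathcal V$-algebra. It is biclosed, and its unit is representable, hence cofibrant. Tensoring objects of $\mathcal V$ with the unit gives a central, strong monoidal, left Quillen functor. The generating maps $f\otimes y(w)$ have presentable sources. The pushout-product axiom follows from
$$(f\otimes y(w))\,\square\,(f'\otimes y(w'))\cong(f\,\square\, f')\otimes y(ww').$$

The corrected monoid axiom concerns the maps $f\otimes Z$, $Z\otimes f$ and $O'_{B}(t)(f,\dots,f)$, where $f$ is a trivial cofibration, $Z$ an object, and $B$ an algebra over any operad $O'$. It says that relative cell complexes of these maps are weak equivalences. Each of these maps is the final latching map $\Phi^\square(f,\dots,f)$ of a functor $\Phi:\mathcal C^t\to\mathcal C$ that preserves colimits and $\mathcal V$-tensors in each variable.

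Let $\mathcal K$ be the closure in $\mathcal V$ of the maps (trivial cofibration) $\otimes$ (object) under pushouts, transfinite composition and retracts. By the monoid axiom in $\mathcal V$, it consists of weak equivalences. For generating trivial cofibrations $f_i=j_i\otimes y(w_i)$, the map
$$\Phi^\square(f_1,\dots,f_t)\cong(j_1\square\cdots\square j_t)\otimes\Phi(y(w_1),\dots,y(w_t))$$
lies objectwise in $\mathcal K$. In each variable separately, this property is stable under the same three closure operations. So it holds for all trivial cofibrations, and the monoid axiom for $\mathcal C$ follows.

Now let $a$ and $x$ be the unmarked and the marked one-letter words. Put $A=y(a)$ and $X=y(x)$. Both are cofibrant. Since $P(a^m,a)=O(m)$, the object $A$ is an $O$-algebra, and $D_{A,(X,\dots,X)}$ is the restriction of $y$ to $P_n$. By (4), $O_A(n)(X,\dots,X)$ is the presheaf $\partial^nO$, supported on $P_n$. The filtration [M2, Lemma 8.1], applied to $\varnothing\to X$, gives
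$$A\amalg F(X)\cong\coprod_{n\ge0}O_A(n)(X,\dots,X)\cong\coprod_{n\ge0}\partial^nO.$$
By (L1) this presheaf is cofibrant. As a model category, $\mathcal C$ is the product of the presheaf categories on the $P_n$. Hence the component $\partial O$ is cofibrant. ∎

## 4. Proof of Theorem B

The symmetrization of a planar operad has the same algebras, and its enveloping operads are the symmetrizations of the planar ones. By (H), symmetrization does not affect $n$-excellence. So we use symmetric notation.

We need two standard facts, valid in any cocomplete closed symmetric monoidal category; see [Ha, §7], [WY] and [Ca, §3].

First, if $X$ is concentrated in a colour $e$, then, naturally in $A$,

$$O_{A\amalg F(X)}(\mathbf c;d)\cong\coprod_{m\ge0}O_A(\mathbf c,e^m;d)\otimes_{\Sigma_m}X^{\otimes m}.\tag{5}$$

For empty $\mathbf c$, this describes $A\amalg F(X)$ itself.

Second, let $A\to B$ be a pushout of $F(f)$, where $f:Y\to Z$. Then $B$ is naturally the colimit of a sequence $A=B_0\to B_1\to\cdots$, in which $B_{t-1}(d)\to B_t(d)$ is a pushout of

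$$O_A(-;d)\otimes_{\Sigma(t)}f^{\square t}.\tag{6}$$

Here $\Sigma(t)$ is the groupoid of words of length $t$ and permutations, and $f^{\square t}(w)=f_{w_1}\square\cdots\square f_{w_t}$.

### Arity one suffices

Assume that $O$ is $1$-excellent and $n$-excellent. We prove that it is $(n+1)$-excellent.

Fix a colour $e$, and let $\mathbb I_e$ be the unit placed in colour $e$. Work in $\mathbb N$-graded objects of $\mathcal V$, with $O$ and $A$ in degree $0$ and $\mathbb I_e$ in degree $1$. Put $E=A\amalg F(\mathbb I_e)$. By (5), $E_0=A$ and $E_1(d)=O_A(e;d)$. Define
$$\bar E_0=E_0,\qquad\bar E_1=E_1,\qquad\bar E_m(d)=\ast\quad(m\ge2),$$
where $\ast$ is the terminal object.

There is a unique graded algebra structure on $\bar E$ making $E\to\bar E$ an algebra map. Indeed, structure maps and axioms with target in degree at most $1$ involve only $E_0$ and $E_1$, and all the others have terminal target.

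Let $T(A)=\coprod_m\bar E_m$ be the underlying ungraded algebra. Its summands are $A$, the objects $O_A(e;d)$, and copies of the cofibrant object $\ast$. By $1$-excellence, the functor $T$ preserves good maps.

The map $E^\otimes\to\bar E^\otimes$ is an isomorphism in degree $1$, and the coend (2) is computed degree by degree. So (5) gives, for $\mathbf c$ of length $n$,
$$O_{\bar E}(\mathbf c;d)_1\cong O_E(\mathbf c;d)_1\cong O_A(\mathbf c,e;d).$$
Thus $O_A(\mathbf c,e;d)$ is a summand in a natural coproduct decomposition of $O_{T(A)}(\mathbf c;d)$. The latter functor of $A$ preserves good maps by $n$-excellence. By (H), so does the former. This completes the induction.

### Excellence and (Σ) imply (L1) and (L2)

This is Muro's argument, with symmetries added. Let $A\to A'$ be good. Let $A\to B$ be a pushout of $F(f)$ for a cofibration $f:Y\to Z$, and put $B'=A'\amalg_AB$. Replacing $f$ by the underlying pushout $A\to A\amalg_YZ$, we may assume that $Y$ and $Z$ are cofibrant.

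The presheaf $O_A(-;d)$ on $\Sigma(t)$ is projectively cofibrant. In the planar case it is freely generated by cofibrant objects. Over a $\mathbb Q$-algebra it is a retract of such a presheaf, by averaging. The same holds for $A'$.

By Lemma 2.1, (6) is a cofibration between cofibrant objects. For objectwise cofibrant $D$, the functor $-\otimes_{\Sigma(t)}D$ is left Quillen. Hence $A\to A'$ induces good maps on the source and target of (6). By the cube lemma [Ho, 5.2.6] and induction, every $B_t\to B'_t$ is good.

A levelwise good map between continuous well-ordered sequences of cofibrations induces a good map on colimits. So $A\to B$ and $A'\to B'$ are underlying cofibrations, and $B\to B'$ is good. Filtered colimits of algebras are computed on underlying objects, so the same fact handles transfinite composites. Passing to retracts proves (L1) and (L2).

### The converse

Suppose that (L2) holds, and that either (L1) holds or all objects are cofibrant. Then $A\mapsto A\amalg F(\mathbb I_e)$ preserves good maps. By (5) and (H), so does $A\mapsto O_A(e;d)$. Thus $O$ is $1$-excellent. ∎

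## 5. Proof of Theorem C

Theorem B gives 1 ⇔ 2 and reduces the final assertion to 2 ⇔ 3.

Fix colours $c,d$. Put $P=P_{(c)}$, and let $M$ be the restriction of $\partial O_d$ to $P$. The weight grading gives $P=G\oplus P^+$, where $P^+$ is the ideal of positive weight. The weight-zero part $G$ is spanned by identities in the planar case, and by permutations in the symmetric case. By (Σ), every graded $G$-module with $k$-projective values is projective.

Condition 3 means that, for all $c,d$, we have $M\cong W\otimes_GP$ for such a module $W$.

**3 ⇒ 2.** Such an $M$ is a summand of a sum of shifted representables, so it is cofibrant. By (2) and Lemma 2.1, $O$ is $1$-excellent. Apply Theorem B.

**2 ⇒ 3.** Let $A$ be the algebra which, in each colour, is a free $k$-module of countably infinite rank in degree $0$, with all operations of positive weight acting by zero.

*Step 1: $\operatorname{Tor}^P_p(M,A^\otimes)=0$ for $p>0$.*

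Resolve $M$ by sums of shifted representables, and let $Q\to M$ be the direct-sum total complex. It is a cofibrant replacement of $M$.

By the small object argument, choose a quasi-isomorphism $A'\to A$ with $A'$ a cell algebra. As a graded algebra, $A'$ is free on a well-ordered set $Y$, and each $dy$ involves only earlier generators. By (L1), applied to the map from the initial algebra to $A'$, the map $A'\to A$ is good. Consider the square
$$\begin{array}{ccc}Q\otimes_PA'^{\otimes}&\longrightarrow&M\otimes_PA'^{\otimes}\\ \downarrow&&\downarrow\\ Q\otimes_PA^{\otimes}&\longrightarrow&M\otimes_PA^{\otimes}.\end{array}$$
The left map is a quasi-isomorphism by Lemma 2.1, and the right map is one by excellence.

For the top map, let $N$ be the cone of $Q\to M$, which is objectwise acyclic. As graded modules,
$$N\otimes_PA'^\otimes=N\otimes_G(kY)^\otimes.$$
Choose $\ell:Y\to\mathbb N$ recursively, so that $\ell(y)$ exceeds the sum of $\ell$ over the generators in each of the finitely many monomials of $dy$. Filter by the total value of $\ell$. This is an exhaustive increasing filtration by subcomplexes, bounded below.

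On the associated graded complex only the differential of $N$ survives. Each graded piece of $(kY)^\otimes$ is $G$-projective, so the associated graded complex is acyclic. Hence the top map is a quasi-isomorphism.

It follows that the bottom map is a quasi-isomorphism. The homology of its source is the direct sum of the shifted groups $\operatorname{Tor}^P_p(M,A^\otimes)$, and the map kills those with $p>0$. So these groups vanish.

*Step 2: the generators.*

Given $v\in P$, choose distinct basis vectors of $A$ for its unmarked letters. Their tensor product has trivial stabilizer, and $P^+$ acts by zero on $A^\otimes$. So its orbit spans a direct summand of $A^\otimes$ isomorphic to $G(v,-)=(P/P^+)(v,-)$.

Put $W=M/MP^+$. Then $W(v)=M\otimes_PG(v,-)$ is a summand of the cofibrant complex $O_A(c;d)$, so it is degreewise projective. By Step 1, we also have $\operatorname{Tor}_1^P(M,G(v,-))=0$ for every $v$.

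*Step 3: freeness.*

Each weight component of $W$ is $G$-projective. Choose any $G$-linear, weight-preserving section $W\to M$. The induced map
$$\pi:W\otimes_GP\to M$$
is surjective, by induction on weight.

Let $K$ be its kernel. The vanishing of $\operatorname{Tor}_1$ gives an exact sequence
$$0\to K/KP^+\to W\xrightarrow{\ \mathrm{id}\ }W.$$
Thus $K=KP^+$. A nonzero homogeneous element of $K$ of least weight would contradict this. So $K=0$, and $\pi$ is an isomorphism. ∎

## 6. Examples

Operads in this section are one-coloured, with zero differential, $O(0)=0$ and $O(1)=k$. As above, $W$ denotes the indecomposables of $\partial O$.

**Corollary 6.1.** *Let $k$ be a field of characteristic zero.*

1. *Dg pre-Lie and Zinbiel algebras are left proper. Dg Leibniz and permutative algebras are not.*
2. *Dg Poisson algebras, with bracket of any degree, are not left proper. This includes Gerstenhaber algebras.*
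3. *If $O(n)=0$ for large $n$, and $O$ is not the initial operad, then dg $O$-algebras are not left proper. For planar $O$ this holds over every field.*

*Proof.* We apply Theorem C.

(1) Khoroshkin shows that $\partial O$ is free for the first two operads and not for the last two [Kh].

(2) Here $\dim O(m)=m!$, so the exponential generating series of $O$ is $f=t/(1-t)$. If $\partial O$ were free, the series $w$ of $W$ would satisfy $w(f)=f'=(1+f)^2$. This forces $W(3)=0$.

But killing the product maps $W$ onto the corresponding indecomposables for the shifted Lie operad. Those are nonzero in every arity, because the enveloping algebra of an abelian Lie algebra is its symmetric algebra.

(3) Let $m$ be the least arity at least $2$ in which $O$ is nonzero, and let $N$ be the greatest. Marked operations of arity $m$ are indecomposable. If $\partial O$ were free, composing at an unmarked input would give a nonzero operation of arity $m+N-1>N$. ∎

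Part 3 contains Muro's counterexample [M2, Example 1.3].

The planar dendriform operad $\mathsf{Dend}$ has binary generators $\prec$ and $\succ$. Writing $*$ for their sum, its relations are
$$(x\prec y)\prec z=x\prec(y*z),\quad(x\succ y)\prec z=x\succ(y\prec z),\quad(x*y)\succ z=x\succ(y\succ z).$$

**Proposition 6.2.** *For every commutative ring $k$, the module $\partial\mathsf{Dend}$ is free. Hence $\mathsf{Dend}$ is excellent in every model $\mathrm{Ch}(k)$-algebra. Over a field, $\mathsf{Dend}$ is not cofibrant and receives no cofibration from $\mathsf{Ass}$ or $\mathsf{uAss}$.*

*Proof.* Over every field, $\dim\mathsf{Dend}(n)$ is the $n$-th Catalan number [Lo]. So $\mathsf{Dend}(n)$ is free of that rank over $\mathbb Z$, and hence over $k$. The ordinary generating series $f$ satisfies $t=f/(1+f)^2$. With $u=f(s)$ and $v=f(t)$, the series of $\partial\mathsf{Dend}$ is

$$\frac{f(s)-f(t)}{s-t}=\frac{(1+u)^2(1+v)^2}{1-uv}.\tag{7}$$

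Composition at the marked input $\bullet$ makes $W$ an associative algebra, generated by
$$l=x\succ\bullet,\qquad L=x*\bullet,\qquad r=\bullet\prec z,\qquad R=\bullet*z.$$
We write the outer operation first. Marking each variable in each relation gives, in $W$,
$$rr=rR=RR=ll=lL=LL=0,$$
$$rl=lr,\qquad RL=LR,\qquad rL=LR-lR+lr.$$

Each of the last three rules moves a letter $r$ or $R$ to the right of a letter $l$ or $L$, so rewriting terminates. The irreducible words consist of an optional $L$, then a possibly empty alternating word in $l$ and $R$, then an optional $r$. These words span $W$, so they generate $\partial\mathsf{Dend}$.

Count $l,L$ by $u$ and $r,R$ by $v$. The free module on the irreducible words has series
$$(1+u)\cdot\frac{(1+u)(1+v)}{1-uv}\cdot(1+v),$$
which equals (7). A surjection between free $k$-modules of the same finite rank is bijective. So $\partial\mathsf{Dend}$ is free, and Theorem A applies.

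Now let $k$ be a field. There is no map from $\mathsf{uAss}$, since $\mathsf{Dend}(0)=0$. Suppose $\mathsf{Dend}$ is cofibrant or receives a cofibration from $\mathsf{Ass}$. In the second case, push out along the map from $\mathsf{Ass}$ to the initial operad. In both cases we obtain a cofibrant quotient $Q$ of $\mathsf{Dend}$ with $Q(2)\ne0$.

Resolve $Q$ by attaching cells of positive degree to the free operad on $Q(2)$. A section of this resolution gives a map from $\mathsf{Dend}$ to that free operad which is nonzero in arity $2$. In a free operad the two binary tree shapes are independent. So the first relation forces ${\prec}\mapsto0$, and the third forces ${\succ}\mapsto0$. This is a contradiction. ∎

## 7. Polynomial monads

Let $O$ be a $\Sigma$-free coloured operad in sets, with polynomial monad $T$. The classifier $T^{T+1}$ of [BB] is the following category. Its objects are operations with a set of marked inputs, up to permutation. A morphism $x\to y$ is an expression of $x$ as $y$ with unmarked operations substituted into its unmarked inputs. The monad is *tame* if every component of $T^{T+1}$ has a terminal object [BB, 6.19].

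Call a marked operation *indecomposable* if every such expression of it uses only identities.

**Proof of Theorem D.** We show that both conditions are equivalent to

$(*)$ every $\partial O_d$ is a coproduct of representables.

Condition $(*)$ implies left properness by Theorem C. Conversely, assume left properness. The set $\mathrm{Ind}$ of indecomposable elements of $\partial O_d$ is a permutation-invariant basis of $W$. It therefore defines a section as in Step 3 of §5. The resulting isomorphism $\pi$ is the linearization of the map $\mathrm{Ind}\times_GP_1\to\partial O_d$, where $G$ now denotes the groupoid of permutations. So this map is bijective. Since permutations act freely, $(*)$ follows.

The part of $T^{T+1}$ with one marked input is equivalent to the category of elements of $\coprod_d\partial O_d$. If its components have terminal objects, then $(*)$ holds. So tameness implies $(*)$.

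Finally, assume $(*)$. By Lemma 2.2, every $\partial^nO_d$ is a coproduct of representables. The indecomposable elements of $P_n(-,v)$ are those of weight zero, namely the permutations. Hence every marked operation factors through an indecomposable one, uniquely up to a unique permutation.

By $\Sigma$-freeness, this says that every object $x$ of $T^{T+1}$ has exactly one morphism to an indecomposable object, say $t(x)$. A morphism $x\to x'$ forces $t(x)=t(x')$. So $t(x)$ is terminal in the component of $x$, and $T$ is tame. ∎

**Quasi-tameness is not sufficient.** A polynomial monad is *quasi-tame* if the components of $T^{T+1}$ are simply connected. It is asserted in [BDW, Theorem 4.25], as quoted in [DL, Theorem 1.20], that this implies left properness in every compactly generated, strongly h-monoidal base. That class of bases includes $\mathrm{Ch}(\mathbb Q)$. The following example shows that the assertion fails as stated.

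Take the planar operad with colours $p,q,q',x,y$ and generators
$$b:p\to q,\qquad b':p\to q',\qquad a:(q,x)\to y,\qquad a':(q',x)\to y,$$
subject to $a\circ_1b=a'\circ_1b'$. Call this composite $e$. The unmarked components of $T^{T+1}$ have terminal objects. All other objects are isolated, except for one span $a\leftarrow e\to a'$, in which exactly the $x$-input is marked. So $T$ is quasi-tame but not tame.

The failure of left properness can be seen directly. Let $A(p)=\mathbb Q$, let $A(q)$ and $A(q')$ be the cone on $\mathbb Q$ with $b,b'$ the inclusions, and let $A(x)=A(y)=0$. Let $A'$ be $\mathbb Q$ in colour $p$ and zero elsewhere. The projection $A\to A'$ is a quasi-isomorphism. However,
$$(A\amalg F(\mathbb Q_x))(y)=A(q)\amalg_{A(p)}A(q')$$
has homology $\mathbb Q$ in degree $1$, while $(A'\amalg F(\mathbb Q_x))(y)=0$. This example does not bear on the existence of the model structures in [BDW].
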